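# A short proof that ray-normalescent numerical semigroups are quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bogart, O'Neill and Woods proved that a numerical semigroup is a quotient of a semigroup with $k$ generators if and only if it is a projection of the integer points of a rational cone with $k$ extreme rays. Their proof uses Smith normal forms and a theorem on random integer matrices. We give a short, self-contained proof that uses neither. It also shows that the denominator can be chosen coprime to any given positive integer.

## 1. Introduction

Let $\mathbb N=\{0,1,2,\dots\}$. A *numerical semigroup* is a submonoid $S\neq\{0\}$ of $(\mathbb N,+)$. As in [1, 2], we do not assume $\gcd(S)=1$. We call $S$ a *$k$-quotient* if there are positive integers $a_1,\dots,a_k,d$ with
$$
S=\frac{\langle a_1,\dots,a_k\rangle}{d}:=\{t\in\mathbb N:\ dt=a_1z_1+\dots+a_kz_k\text{ for some }z\in\mathbb N^k\}.
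$$
(Such a set contains $a_1$, which is why $\{0\}$ must be excluded.) We call $S$ *$k$-ray-normalescent* if $S=\pi(C\cap\mathbb Z^m)$, where $\pi:\mathbb R^m\to\mathbb R$ is linear with integer coefficients and $C\subseteq\mathbb R^m$ is a rational cone with $k$ extreme rays, that is, a cone minimally generated by $k$ integer vectors. These vectors need not be linearly independent and need not span $\mathbb R^m$.

**Theorem** (Bogart, O'Neill and Woods [2, Theorem 1.5]). *A numerical semigroup is a $k$-quotient if and only if it is $k$-ray-normalescent.*

### Previous work

The case $k=2$ goes back to [5]. For general $k$, the only proof I know is the one in [2]. Its harder direction has four parts.

1. The cone is made full-dimensional and simplicial using Smith normal form and a lifting construction (Proposition 2.1).
2. A suitable ray matrix with Smith form $(1,d,\dots,d)$ is shown to give a quotient. By passing to adjugates, this condition is reduced to the primitivity of a set of vectors (Theorem 2.11, Lemma 2.15, Proposition 5.2).
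3. A chain of nested cones and compactness arguments show that the rays can be perturbed without changing the semigroup (Lemmas 5.4–5.7, Proposition 5.8).
4. A perturbation with the required primitivity is obtained from the theorem of Elizalde and Woods [3] on the probability that random vectors form a primitive set.

### What is new

The contribution of this note is the proof. Its main ingredient is the lemma in Section 2, which replaces part 4 by a few lines of congruences for a matrix of the form $NR-I$. Part 1 is replaced by the choice of a finitely generated group, part 3 by one inequality, and part 2 by a change of variables. All values of $\gcd(S)$ are treated at once, and rays on which $\pi$ vanishes are allowed. The proof also gives the following refinement.

**Supplement.** *For every integer $n\ge1$, every $k$-quotient can be written as $\langle a_1,\dots,a_k\rangle/d$ with $\gcd(d,n)=1$.*

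I keep from [2] the plan of enlarging the cone slightly until it has a good arithmetic property. When $p=(1,0,\dots,0)$, property (1) below is the primitivity condition of [2, Proposition 5.2]. The general device of adding a small integer matrix to a large multiple of a given one is familiar from lattice approximation [4, 6]. The matrix $K(R)$ below is the classical Krylov, or observability, matrix.

### Prerequisites

Besides basic linear algebra, the proof uses only three textbook facts.

- A numerical semigroup is finitely generated and contains all sufficiently large multiples of its gcd.
- A rational point in a cone generated by rational vectors is a nonnegative rational combination of them.
- A finitely generated subgroup of $\mathbb Q^r$ that spans $\mathbb Q^r$ has a $\mathbb Z$-basis of $r$ vectors.

Inequalities between vectors are entrywise, and $\sigma(y)$ denotes the sum of the entries of $y$.

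## 2. The arithmetic lemma

**Lemma.** *Let $p$ be a nonzero integer row vector with $r$ entries. Let $U$ be a nonempty open set of real $r\times r$ matrices that is closed under multiplication by positive scalars. Then $U$ contains an integer matrix $B$ such that, for all $x\in\mathbb R^r$,*
$$
Bx\in\mathbb Z^r\ \text{ and }\ px\in\mathbb Z\quad\Longrightarrow\quad x\in\mathbb Z^r. \tag{1}
$$

*Proof.* For an $r\times r$ matrix $R$, let $K(R)$ be the matrix with rows $p,\,pR,\,\dots,\,pR^{r-1}$. Its determinant is a polynomial in the entries of $R$. This polynomial is nonzero: extend $p$ to a basis and let $R$ permute that basis cyclically. Since $U$ is open, some rational $R\in U$ has $\det K(R)\ne0$. After scaling, we may assume that $R$ is an integer matrix.

Let $N$ be a positive multiple of $\det K(R)$, so large that $R-I/N\in U$. Put
$$
B=NR-I\in U.
$$
Suppose $Bx\in\mathbb Z^r$ and $px\in\mathbb Z$. Then $x\equiv NRx\pmod{\mathbb Z^r}$, and by iteration
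$$
x\equiv N^jR^jx \pmod{\mathbb Z^r}\qquad\text{for all }j\ge0. \tag{2}
$$
Applying $p$ gives $N^jpR^jx\in\mathbb Z$ for all $j\geq 0$, so $K(R)\,N^{r-1}x\in\mathbb Z^r$. Since $\det K(R)$ divides $N$, Cramer's rule gives $N^rx\in\mathbb Z^r$. Now (2) with $j=r$ gives $x\in\mathbb Z^r$. ∎

## 3. Proof of the Theorem

Suppose first that $S=\langle a_1,\dots,a_k\rangle/d$. The cone
$$
C=\{(z,t)\in\mathbb R^k\times\mathbb R:\ z\ge0,\ a_1z_1+\dots+a_kz_k=dt\}
$$
is generated by the $k$ linearly independent vectors $(de_i,a_i)$, and $S$ is the set of last coordinates of its integer points. So $S$ is $k$-ray-normalescent.

Conversely, let $S=\pi(C\cap\mathbb Z^m)$, where $C$ is generated by $v_1,\dots,v_k\in\mathbb Z^m$. Let $g=\gcd(S)$, and choose $c\ge1$ such that $S$ contains every multiple of $g$ that is at least $c$.

### Step 1. Describe $S$ by at most $k$ inequalities

We find positive integers $r\le k$ and $q$, a nonsingular integer $r\times r$ matrix $A$, and a row vector $p$ with entries in $g\mathbb Z$, such that
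$$
S=\{px:\ x\in\mathbb Z^r,\ Ax\ge0\}
\qquad\text{and}\qquad
\sigma(Ax)=q\,px\ \text{ for all }x. \tag{3}
$$

Each $\pi(v_i)$ lies in $S$, and they are not all zero. Reorder so that $\pi(v_i)>0$ for $i\le r$ and $\pi(v_i)=0$ for $i>r$. Put $u_i=v_i/\pi(v_i)$ for $i\le r$, and let $W$ be the real span of $v_{r+1},\dots,v_k$. Consider the group
$$
L=\{y\in\mathbb Q^r:\ y_1u_1+\dots+y_ru_r\in\mathbb Z^m+W\}.
$$
We claim that $S=\{\sigma(y):\ y\in L,\ y\ge0\}$. The inclusion $\subseteq$ holds because every integer point of $C$ is a nonnegative rational combination of $u_1,\dots,u_r,v_{r+1},\dots,v_k$. For $\supseteq$, take $y\geq0$ in $L$, and take $w\in W$ such that $\sum y_iu_i+w$ is an integer point. Adding a large integer multiple of $v_{r+1}+\dots+v_k$ moves this point into $C$, and its image under $\pi$ is still $\sigma(y)$.

Now choose finitely many nonnegative vectors in $L$:

- one with entry sum $s$, for each $s$ in a finite generating set of $S$;
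- one positive multiple of each unit vector $e_1,\dots,e_r$.

The subgroup $\Lambda\subseteq L$ that they generate still satisfies $S=\{\sigma(y):\ y\in\Lambda,\ y\ge0\}$. Each chosen vector has its entry sum in $S$, so $\sigma(\Lambda)\subseteq g\mathbb Z$. Taking a basis of $\Lambda$ and a common denominator $q$, write $\Lambda=q^{-1}A\mathbb Z^r$ with $A$ a nonsingular integer matrix. Define $p$ by $px=\sigma(q^{-1}Ax)$. This gives (3).

### Step 2. Relax the inequalities

Let $\varepsilon=1/(qc+r)$ and
$$
U=\{\lambda(I+E)A:\ \lambda>0,\ \ 0<E_{ij}<\varepsilon\text{ for all }i,j\}.
$$
This set is nonempty and closed under positive scaling. It is open because $A$ is nonsingular. We claim that for $B=\lambda(I+E)A\in U$ and $x\in\mathbb Z^r$,
$$
Ax\ge0\quad\Longrightarrow\quad Bx\ge0\quad\Longrightarrow\quad \big(Ax\ge0\ \text{ or }\ px\ge c\big). \tag{4}
$$
The first implication is clear. For the second, suppose that $Bx\ge0$ and that the integer vector $y=Ax$ has smallest entry $y_i=-\mu\le-1$. Every $y_j+\mu$ is nonnegative, so row $i$ of $(I+E)y\ge0$ gives
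$$
\mu\ \le\ \sum_jE_{ij}\,y_j\ \le\ \varepsilon\sum_j(y_j+\mu)\ =\ \frac{q\,px+r\mu}{qc+r}.
$$
Hence $px\ge\mu c\ge c$, which proves (4).

Since $px$ is a multiple of $g$, the inequality $px\ge c$ forces $px\in S$. So (3) and (4) give, for every $B\in U$,
$$
S=\{px:\ x\in\mathbb Z^r,\ Bx\ge0\}. \tag{5}
$$
If $x\ne0$ and $Ax\ge0$, then $px=\sigma(Ax)/q>0$. So (4) also gives
$$
px>0\quad\text{for every nonzero }x\in\mathbb Z^r\text{ with }Bx\ge0. \tag{6}
$$

### Step 3. Read off the quotient

We have $p\ne0$ because $S\neq\{0\}$. Let $B\in U$ be the integer matrix given by the Lemma. It is nonsingular, since otherwise (6) would apply to both $x$ and $-x$ for a nonzero integer vector $x$ in its kernel. Put
$$
d=|\det B|,\qquad a=(a_1,\dots,a_r)=d\,pB^{-1}.
$$
Applying (6) to the integer vector $dB^{-1}e_i$ shows that $a_i$ is a positive integer.

For $t\in\mathbb N$, the substitution $z=Bx$ gives
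$$
\begin{aligned}
dt=az\text{ for some }z\in\mathbb N^r
&\iff t=px\text{ for some }x\in\mathbb R^r\text{ with }Bx\in\mathbb N^r\\
&\iff t=px\text{ for some }x\in\mathbb Z^r\text{ with }Bx\ge0 &&\text{by (1)}\\
&\iff t\in S &&\text{by (5).}
\end{aligned}
$$
Thus $S=\langle a_1,\dots,a_r\rangle/d$. If $r<k$, append $k-r$ positive multiples of $a_1$ to the generators. So $S$ is a $k$-quotient. ∎

**Proof of the Supplement.** Given a $k$-quotient, apply both directions of the proof above, taking $N$ in the Lemma to be divisible by $n$ as well. Then $B\equiv-I\pmod n$, so $d=|\det B|\equiv\pm1\pmod n$. ∎

## 4. Two uses of the Supplement

**Common factors.** The proof in [2] reduces to $\gcd(S)=1$ by using the statement that $gS$ is a $k$-quotient whenever $S$ is (see [2, Remark 2.2] and [1, Remark 1.3]). The identity $g(T/d)=(gT)/d$ proves this when $\gcd(g,d)=1$, but the identity can fail otherwise. For example, $2(\langle3,5\rangle/2)=\langle6,8,10\rangle$, whereas $\langle6,10\rangle/2=\langle3,5\rangle$. The Supplement shows that $\gcd(g,d)=1$ can always be arranged, so the statement holds in general.

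**Sums.** For coprime $d_1,d_2$ and numerical semigroups $T_1,T_2$, [1, Theorem 2.3] states that
$$
\frac{T_1}{d_1}+\frac{T_2}{d_2}=\frac{d_2T_1+d_1T_2}{d_1d_2}.
$$
By the Supplement, any $k_1$-quotient and any $k_2$-quotient can be written with coprime denominators. This formula therefore exhibits their sum as a $(k_1+k_2)$-quotient, which recovers the statement about quotients in [2, Theorem 1.7].
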